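\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\no}{\mathbf{No}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\m}{\mathfrak m}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\Ft}{\widetilde F}
\newcommand{\Lhp}{(\!(}
\newcommand{\Rhp}{)\!)}
\newcommand{\inv}{\mathrm{inv}}
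\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lm}{lm}

\title[Universality and homogeneity of the transseries]{On the universality and homogeneity of the transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Hardy fields and $H$-fields with constant field $\R$ embed in the differential field of transseries; every Hardy field of finite rank containing $\R$ does. We also prove that the transseries are homogeneous: every isomorphism between finitely generated ordered differential subfields over $\R$ extends to an automorphism. Both results follow from an extension property which characterizes the transseries up to isomorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Conway's field $\no$ of surreal numbers can be described without reference to its construction: it is the universal homogeneous ordered field \cite{Con,Ehr}. Saturation also explains why the additive group of $\no$ is isomorphic to its value group, as witnessed by the omega-map. The field $\T$ of LE-transseries \cite{DMM01} is far from saturated, but Berarducci and Freni \cite{BF} showed that it has this last property too. Their proof uses a stratification of $\T$ by Hahn fields. A subset of $\T$ is \emph{bounded} if it lies in one stratum, and the required isomorphisms are built so as to preserve boundedness.

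This suggests asking whether $\T$ is universal and homogeneous in a sense adapted to its bounded sets. The question is of most interest for $\T$ as a differential field, where it contains two basic problems. Transseries are meant to describe the germs in Hardy fields, but not all Hardy fields embed in $\T$ (see \cite{ADHicm}). Which ones do? And when are two transseries conjugate under an automorphism of $\T$?

On the first problem, it is known that the Hardy field of $\R_{\mathrm{an},\exp}$ embeds in $\T$ \cite{DMM97}, and that an embedding of a Hardy field in $\T$ extends to its differentially algebraic Hardy field extensions \cite[\S 13]{ADHmax}. Germs in Hardy fields of finite rank have nested expansions in the sense of \cite{Sha}. Every Hardy field embeds in the much larger field $\no$ \cite{ADHno}, and in the opposite direction $\T$ is isomorphic to a Hardy field \cite{ADan}. On the second problem, Aschenbrenner, van den Dries and van der Hoeven \cite{ADHaut} have recently determined the automorphisms of $\T$ which preserve infinite sums.

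We solve both problems. The setting is that of $H$-fields with constant field $\R$, which include $\T$ and all Hardy fields containing $\R$. We say that an $H$-field has \emph{finite height} if there is a bound on the length of the sequences $f_0,\dots,f_n$ of infinite elements such that $f_{i+1}'=O(f_i'/f_i)$. For germs this condition reads $f_{i+1}=O(\log|f_i|)$. Our main result (Theorem~\ref{thm:main}) is the following extension property.
\begin{quote}
\emph{If $K\subseteq L$ are $H$-fields and $L$ has small derivation and finite height, then every embedding of $K$ in $\T$ with bounded image extends to an embedding of $L$ in $\T$ with bounded image.}
\end{quote}
The extension $L$ need not be differentially algebraic or finitely generated over $K$. We deduce the following.
\begin{enumerate}
\item An $H$-field embeds in $\T$ if and only if it has small derivation and is the union of an increasing sequence of $H$-subfields of finite height (Theorem~\ref{thm:universal}). In particular every Hardy field of finite rank containing $\R$ embeds in $\T$, compatibly with $\exp$ and $\log$ (Corollary~\ref{cor:hardy}).
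\item Every isomorphism between bounded $H$-subfields of $\T$ extends to an automorphism. Thus two finite tuples are conjugate if and only if every real differential polynomial has the same sign at both (Theorem~\ref{thm:homogeneous}).
\item The extension property characterizes $\T$ up to isomorphism (Theorem~\ref{thm:unique}).
\item The automorphisms described in \cite{ADHaut} form a subgroup of index $2^{2^{\aleph_0}}$ of the full automorphism group (Corollary~\ref{cor:wild}). So the differential field $\T$ does not determine its infinite sums.
\end{enumerate}

\medskip
There are two obstacles to the proof. The first is that embedding $L$ may take continuum many steps, each of which may call for a new logarithm, whereas a bounded set involves only finitely many of $\log\x,\log\log\x,\dots$ New logarithms really are needed (Example~\ref{ex:log}). We show that, when $K$ and $L$ have the same value group, all the steps at the highest level of $L$ can be carried out with a single new logarithm, which occurs only polynomially. An induction on the height then settles this case (Proposition~\ref{prop:immediate}).

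The second obstacle concerns the value group. To add the value of an element $g$ one wants $g'/g$ to be in the domain already, but adjoining $g'/g$ may itself produce new values. We break this circle by multiplying $g$ by a unit so generic that the logarithmic derivative of the product satisfies no differential equation (Proposition~\ref{prop:normalized}).

\smallskip
Several tools are adapted from the literature. Ranks and levels of Hardy fields are due to Rosenlicht \cite{Ros83,Ros87}. Section~\ref{sec:linear} follows the treatment of linear operators and their exceptional values in \cite{ADH,vdH}, and uses the ultrametric fixed point method of \cite{PC,Kuh}. The analysis of approximations in Section~\ref{sec:immediate} is the differential form \cite{Sca,ADH} of Kaplansky's \cite{Kap}. We include proofs of the versions we need. The main external ingredient is the existence of spherically complete immediate extensions \cite{ADHimm}; the model theory of $\T$ is not used.

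\section{$H$-fields}

All ordered fields in this paper contain $\R$, and embeddings are $\R$-linear and order preserving. An ordered field $K$ carries its natural valuation $v:K^\times\to\Gamma_K$. The valuation ring $\cO$ is the convex hull of $\R$, its maximal ideal is denoted by $\oo$, and the residue field is $\R$. We write $f\preceq g$ for $vf\geq vg$, and use $\prec$, $\asymp$, $\sim$ in the usual way. A valued ring is \emph{spherically complete} if every chain of balls $\{y: v(y-a)\geq\gamma\}$ has non-empty intersection.

In a differential field we put $f^\dagger=f'/f$ for $f\neq0$. We write $K\{Y\}$ for the ring of differential polynomials over $K$, and $K\langle y\rangle$ for the differential field generated by $y$ over $K$. The value of a differential polynomial or of a linear differential operator is the minimum of the values of its coefficients.

\begin{defn}[\cite{AD}]
An \emph{$H$-field} is, in this paper, an ordered differential field with constant field $\R$ in which $f>\R$ implies $f'>0$. It has \emph{small derivation} if $f\prec1$ implies $f'\prec1$.
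\end{defn}

\begin{fact}\label{fact:H}
Let $f,g$ be non-zero elements of an $H$-field.
\begin{enumerate}
\item If $f\preceq1$ and $g\not\asymp1$, then $f'\prec g^\dagger$.
\item If $f\prec g$, then $f^\dagger<g^\dagger$.
\item If $1\prec f\preceq g$, then $f^\dagger\preceq g^\dagger$.
\end{enumerate}
\end{fact}
\begin{proof}
In (1) we may assume $f\prec1$ and $g>\R$. For real $c>0$ the elements $(c\pm f)g$ have positive derivative, so $|f'|<2cg^\dagger$. Point (2) holds because $|g/f|>\R$, and (3) follows from (2) applied to $1\prec f\prec g^2$.
\end{proof}

\begin{defn}
A \emph{logarithmic chain of length $n$} in an $H$-field $K$ is a sequence $f_0,\dots,f_n\succ1$ with $f_{i+1}'\preceq f_i^\dagger$ for $i<n$. The \emph{height} of $K$ is the supremum of the lengths of such chains ($\R$ has height $-1$). A \emph{base} of $K$ is an element $\ell>\R$ such that $\ell^\dagger\preceq f^\dagger$ for all non-zero $f\not\asymp1$.
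\end{defn}

Neither notion changes if the derivation is multiplied by a positive element of $K$. Fields with a base are called grounded in \cite{ADH}.

\begin{lemma}\label{lem:base}
Every $H$-field $K\neq\R$ of finite height has a base.
\end{lemma}
\begin{proof}
Let $f>\R$ be the last term of a logarithmic chain of maximal length, so that no $g\succ1$ has $g'\preceq f^\dagger$. Suppose that $h\not\asymp1$ and $h^\dagger\prec f^\dagger$, and put $g=f^\dagger/h^\dagger\succ1$. Since $g'=gg^\dagger\succ f^\dagger$, we have $g^\dagger\succ h^\dagger$. Fact~\ref{fact:H}(1) applied to $1/g$ gives $g^\dagger\prec gh^\dagger=f^\dagger$. Hence $g_1=f^\dagger/g^\dagger$ satisfies $1\prec g_1\prec g$. Then $g_1'=g_1g_1^\dagger\preceq g_1g^\dagger=f^\dagger$, a contradiction. So $f$ is a base.
\end{proof}

The following standard lemma adjoins logarithms and exponentials of integrals (compare \cite[Chapter 10]{ADH}).

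\begin{lemma}\label{lem:logexp}
Let $K\subseteq L$ and $L^*$ be $H$-fields, let $y$ be a base of $K$, and let $\sigma:K\to L^*$ be an embedding. Let $z\in L$ and $z^*\in L^*$.
\begin{enumerate}
\item If $z'=y^\dagger$ and $(z^*)'=\sigma(y^\dagger)$, then $z$ is a base of $K(z)$, and $\sigma$ extends to $K(z)$ with $z\mapsto z^*$.
\item Suppose that $K,L,L^*$ are real closed and $y$ is a base of $L$. Suppose that $z,z^*>0$, $vz\notin\Gamma_K$, $z^\dagger\in K$ and $(z^*)^\dagger=\sigma(z^\dagger)$. Then $\sigma$ extends, with $z\mapsto z^*$, to the real closure of $K(z)$ in $L$, whose value group is $\Gamma_K\oplus\Q\,vz$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $z\succ1$ by Fact~\ref{fact:H}(1), and $z>0$ since $z'>0$. As $z^\dagger=y^\dagger/z\prec y^\dagger$, Fact~\ref{fact:H}(3) gives $z^j\prec f$ for all $j\in\N$ and all $f\succ1$ in $K$. This determines the sign of every polynomial in $z$ over $K$. The same applies to $z^*$ over $\sigma(K)$, so $\sigma$ extends. Every non-zero element of $K(z)$ has the form $ufz^j$ with $u\asymp1$, $f\in K$ and $j\in\Z$. If it is $\not\asymp1$, then its logarithmic derivative is $\asymp f^\dagger$ when $f\not\asymp1$, and $\asymp z^\dagger$ otherwise. So $z$ is a base.

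(2) Let $f\in K^{>0}$. Since $z/f\not\asymp1$ we have $z^\dagger-f^\dagger\succeq y^\dagger$. Hence $(z^*/\sigma f)^\dagger\succeq(\sigma y)^\dagger$, and so $z^*\not\asymp\sigma f$ by Fact~\ref{fact:H}(1). By Fact~\ref{fact:H}(2),
\[z>f\iff z^\dagger>f^\dagger\iff z^*>\sigma f.\]
Thus $\sigma$ extends to an ordered field embedding of the real closure of $K(z)$. It commutes with the derivation on $K(z)$, and hence on its algebraic extensions.
\end{proof}

\section{Levels}

The aim of this section is to express finite height in terms of a finite chain of convex subgroups of the value group. It is convenient to rescale the derivation first.

\begin{defn}
A \emph{normalized field} is an $H$-field with a distinguished base $\ell$ such that $\ell^\dagger=1$. Its derivation is written $\delta$. In an inclusion $K\subseteq L$ of normalized fields the distinguished base is the same. To \emph{normalize} an $H$-field at a base $\ell$ is to divide its derivation by $\ell^\dagger$.
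\end{defn}

An ordered differential field with $\delta\R=0$ and with an element $\ell>\R$ such that $\delta\ell=\ell$ is normalized if and only if:
\begin{itemize}
\item[(N1)] $u\asymp1$ implies $u^\dagger\prec1$;
\item[(N2)] $f\succ1$ implies $f^\dagger>0$ and $f^\dagger\succeq1$.
\end{itemize}
Note that (N1) says that $\delta\cO\subseteq\oo$.

\begin{defn}
In a normalized field $K$ put $\Delta_{-1}=\{0\}$ and, for $k\geq-1$,
\[\cO_k=\{f: vf\geq\gamma\text{ for some }\gamma\in\Delta_k\},\qquad \Delta_{k+1}=\{vf: f^\dagger\in\cO_k\}.\]
By (N1) and Fact~\ref{fact:H}(3), the $\Delta_k$ form an increasing sequence of convex subgroups of $\Gamma_K$. Let $w_k:K^\times\to\Gamma_K/\Delta_k$ be the coarsened valuation. Its ring is $\cO_k$. We denote its maximal ideal by $\oo_k$, its residue map by $\res_k$, and its ordered residue field by $\res_kK$.
\end{defn}

These objects are compatible with inclusions of normalized fields.

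\begin{lemma}\label{lem:levels}
Let $K$ be a normalized field and let $n,k\geq0$.
\begin{enumerate}
\item If $g\succ1$, then $(g^\dagger)^2\prec g$. The sets $\cO_k$ and $\oo_k$ are closed under $\delta$.
\item $K$ has height $\leq n$ if and only if $\Delta_n=\Gamma_K$. In this case $w_{n-1}$ is \emph{monotone}, that is, $w_{n-1}(\delta f)\geq w_{n-1}(f)$ for all $f$.
\item $\res_kK$ is a normalized field of height $\leq k$ with value group $\Delta_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $h\succ1$ we have $\delta(1/h)\prec1$, that is, $h^\dagger\prec h$. If $(g^\dagger)^2\succeq g$, then $h=g^\dagger$ is infinite, and Fact~\ref{fact:H}(3) gives $h\preceq(h^2)^\dagger\prec h$, which is absurd. It follows that $(\delta f)^2\prec f$ for $0\neq f\prec1$ and that $(\delta f)^2\prec f^3$ for $f\succ1$. This gives the second assertion.

(2) Let $f,g\succ1$ with $vf\in\Delta_k$ and $\delta g\preceq f^\dagger$. Then $g\preceq\delta g\in\cO_{k-1}$, so $vg\in\Delta_{k-1}$. Hence $\Delta_n=\Gamma_K$ implies that the height is $\leq n$.

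Conversely, let $f\succ1$ with $vf\notin\Delta_k$. Then $g=f^\dagger$ is infinite and $vg\notin\Delta_{k-1}$. Put $f_1=g/g^\dagger$. By (1) and (N2) we have $g\prec f_1^2$ and $f_1\preceq g$. So $f_1\succ1$, $vf_1\notin\Delta_{k-1}$, and $\delta f_1\preceq f_1g^\dagger=f^\dagger$. Iterating, we see that $\Delta_n\neq\Gamma_K$ yields a logarithmic chain of length $n+1$. Monotonicity says that $f^\dagger\in\cO_{n-1}$ for all $f\neq0$, which is the condition $\Delta_n=\Gamma_K$.

(3) The residue field inherits (N1) and (N2), and it has the same groups $\Delta_j$ for $j\leq k$.
\end{proof}

\begin{lemma}\label{lem:extensions}
Let $K$ be a normalized field of height $\leq n$.
\begin{enumerate}
\item The real closure of $K$ is normalized, and $K$ has a normalized spherically complete extension with the same value group. Both have height $\leq n$. In both, the $k$-th convex subgroup consists of the values having a positive multiple in $\Delta_k$.
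\item There is an $H$-field $K(t)$ with $\delta t=1$ and with base $t$. When normalized at $t$, it has height $\leq n+1$, its subgroup $\Delta_0$ is $\Z\,vt$, and $\res_0K(t)=\R(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use two facts on valued fields of residue characteristic zero with a derivation such that $\delta\oo\subseteq\oo$. This condition passes to algebraic extensions \cite[Proposition 6.2.1]{ADH}, and it is satisfied by some spherically complete immediate extension (the main theorem of \cite{ADHimm}). We order an immediate extension by giving each element the sign of the elements of $K$ asymptotic to it. In either extension the residue field is $\R$, so (N1) holds. Moreover each $f\neq0$ has a power $f^j\asymp a$ with $j\geq1$ and $a\in K$, and then $jf^\dagger-a^\dagger\prec1$. This gives (N2) and, by induction on $k$, the description of the convex subgroups. Now apply Lemma~\ref{lem:levels}(2).

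(2) Let $t$ be an indeterminate. Let $\mathfrak p$ be the maximal ideal of the Gauss extension of $v$ to $K(t)$, and note that $\delta\mathfrak p\subseteq\mathfrak p$. Every non-zero element has the form $f=a(q+\varepsilon)$ with $a\in K^\times$, $q\in\R(t)^\times$ and $\varepsilon\in\mathfrak p$. Give it the sign of $a$ times the sign of $q$ at $+\infty$. We have $\delta f/f\equiv\delta a/a+\delta q/q$ modulo $\mathfrak p$. If $a\not\asymp1$, then $\delta f/f\sim\delta a/a$. Otherwise we may take $a=1$. Then $\delta f/f\sim(\deg q)/t$ if $\deg q\neq0$, and $\delta f/f\prec1/t$ if $\deg q=0$. So $t\delta$ satisfies (N1) and (N2), and the assertions on $\Delta_0$ and $\res_0$ follow. By induction on $k$, the subgroup $\Delta_{k+1}$ of $K(t)$ contains $vt$ and the subgroup $\Delta_k$ of $K$. This bounds the height.
\end{proof}

\section{Stratification}

We recall what we need about $\T$ from \cite{DMM01}, \cite[Appendix A]{ADH} and \cite[\S\S3--6]{BF}. Let $\x$ be the formal variable and let $\x_{-m}=\log_m\x$ be its $m$-th iterated logarithm. For $m\geq0$ and $n\geq-m$ we write $\T_n^m$ for the stratum denoted by $\T_{n+m,\x_{-m}}$ in \cite{BF}. Its elements have level at most $n$ and logarithmic depth at most $m$. For $n<-m$ we put $\T^m_n=\R$. The leading monomial of $f$ is $\lm f$, and $E^\uparrow$ is the set of elements of $E\subseteq\T$ all of whose monomials are infinite.

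\begin{fact}\label{fact:T}
\leavevmode
\begin{enumerate}
\item $\T_n^m$ is the Hahn field $\R\Lhp\fN_n^m\Rhp$, where
\[\fN_{-m}^m=\x_{-m}^{\R},\qquad \fN_{n+1}^m=\x_{-m}^\R\exp\big((\T_n^m)^\uparrow\big)\quad(n\geq-m).\]
These fields are real closed, they increase with $n$ and with $m$, and their union is $\T$.
\item The group $\fN_n=\bigcup_m\fN_n^m$ is convex in the group of all transmonomials, and $\fN_n\cap\fN_{n'}^m=\fN_n^m$ for $n\leq n'$. Putting $\T_n=\bigcup_m\T_n^m$, we have $\fN_{n+1}=\exp(\T_n^\uparrow)$.
\item With $f'=df/d\x$, $\T$ is an $H$-field with small derivation. The derivation commutes with infinite sums, and $(e^f)'=f'e^f$. Each $\T_n^m$ is closed under $\delta_m=\x\x_{-1}\cdots\x_{-m}\,d/d\x$.
\item For $g>\R$, the map $f\mapsto f\circ g$ is an automorphism of the ordered exponential field $\T$. It sends $\x$ to $g$, commutes with infinite sums, and satisfies the chain rule. Its inverse is composition with some $g^{\inv}>\R$. Composition with $e^\x$ maps $\T_n^{m+1}$ onto $\T_{n+1}^m$.
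\item $\T$ has no uncountable well ordered subset (see \cite{ADan}). Hence supports are countable and, by \textup{(1)}, $\T$ has cardinality $2^{\aleph_0}$.
\end{enumerate}
\end{fact}

\begin{defn}[{cf.\ \cite[\S6]{BF}}]
A subset of $\T$ is \emph{bounded} if it is contained in some $\T_n^m$. An embedding of a field in $\T$ is \emph{bounded} if its image is bounded. A permutation of $\T$ is \emph{bi-bounded} if it and its inverse take bounded sets to bounded sets.
\end{defn}

\begin{rem}\label{rem:bounded}
The maps $\exp$ and $\log$ take bounded sets to bounded sets, because $\exp(\T_n^m)\subseteq\T_{n+1}^m$ and $\log\big((\T_n^m)^{>0}\big)\subseteq\T_n^{m+1}$ for $n\geq-m$. Composition with any $g>\R$ is bi-bounded. Indeed, if $\T_{n-1}^m\circ g$ is bounded, then so is $\fN_n^m\circ g$ by Fact~\ref{fact:T}(1). Then so is $\T_n^m\circ g$, since each stratum is closed under infinite sums.
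\end{rem}

\emph{From here to the end of Section~\ref{sec:value} we equip $\T$ with the derivation $\delta=\x\,d/d\x$}, so that $\x^\dagger=1$. We have $\delta=\varphi_m\delta_m$, where
\[\varphi_m=(\x_{-1}\cdots\x_{-m})^{-1}=\x_{-m}^\dagger\in\T_{-1}^m.\]
So $\T_k^m$ is closed under $\delta$ for $k\geq-1$. For such $k$ let $\cO_k(\T)$ be the convex hull of $\T_k$, with maximal ideal $\oo_k(\T)$ and valuation $w_k$. Then $\cO_k(\T)=\T_k\oplus\oo_k(\T)$. The proof of Lemma~\ref{lem:levels}(1) applies to $\T$ and shows that $\oo_k(\T)$ is closed under $\delta$. Thus the residue map $\res_k:\cO_k(\T)\to\T_k$, which deletes the terms whose monomials are outside $\fN_k$, commutes with $\delta$.

\begin{defn}
A \emph{normalized embedding} of a normalized field $K$ is an ordered field embedding $\sigma:K\to\T$ with $\sigma\ell=\x$ and $\sigma\delta=\delta\sigma$.
\end{defn}

\begin{lemma}\label{lem:residue}
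Let $\sigma:K\to\T$ be a normalized embedding. Then $\sigma(\cO_k)=\sigma(K)\cap\cO_k(\T)$ for all $k\geq-1$. Hence $\sigma$ induces an embedding $\res_k\sigma:\res_kK\to\T_k$, which is normalized if $k\geq0$, and bounded if $\sigma$ is bounded.
\end{lemma}
\begin{proof}
If $f\succ1$ in $K$, then $(f^j)^\dagger>1$ for some $j$, and so $f^j\succeq\ell$ by Fact~\ref{fact:H}(2). Hence $\sigma f\notin\cO_{-1}(\T)$. This is the case $k=-1$.

For the inductive step it suffices to show that, for $k\geq0$ and $g\in\T^\uparrow$, we have $e^g\in\fN_k$ if and only if $\delta g\in\cO_{k-1}(\T)$. If $e^g\in\fN_k$, then $g\in\T_{k-1}$ and so $\delta g\in\T_{k-1}$. Otherwise $g\notin\cO_{k-1}(\T)$. For large $m$ we have $g\succeq\x_{-m}$, so $\delta g\succeq g\varphi_m$, which is not in $\cO_{k-1}(\T)$.
\end{proof}

\begin{rem}\label{rem:stratum}
Let $n\geq0$ and $F=\T_n^m$. Every infinite element of $F$ dominates a positive power of $\x_{-m}$. So $(F,\delta_m)$ is a spherically complete normalized field with base $\x_{-m}$. Composition with the $m$-th iterated exponential of $\x$ is a normalized embedding of this field with image $\T^0_{n+m}$. By Lemma~\ref{lem:residue}, $F$ has height $\leq n+m$, and its ring $\cO_{n+m-1}$ is $F\cap\cO_{n-1}(\T)$.
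\end{rem}

We now allow one more logarithm, but only polynomially.

\begin{defn}\label{defn:Ft}
Let $n\geq0$, $F=\T_n^m$ and $t=\x_{-m-1}$. Let $\Ft\subseteq\T_n^{m+1}$ be the ring of the transseries with support in $\fN_n^mt^\N$. Its elements are the Hahn series
\[f=\sum_{\m\in\fN_n^m}p_\m(t)\,\m,\qquad p_\m(t)\in\R[t].\]
For $f\neq0$ let $\nu f\in\Gamma_F$ be the value of the largest $\m$ with $p_\m\neq0$.
\end{defn}

\begin{rem}\label{rem:Ft}
The following properties are immediate from the description by series.
\begin{enumerate}
\item $\nu$ is a valuation extending that of $F$, and $\Ft$ is spherically complete for $\nu$.
\item If $\nu f\geq0$, then $f=p(t)+\varepsilon$ with $p(t)\in\R[t]$ and $\nu\varepsilon>0$.
\item $\Ft$ is closed under $\delta_m$ and $\delta$, and $\delta_mt=1$.
\item If $\nu\varepsilon>0$, then $\nu(\delta_m\varepsilon)>0$, and $1+\varepsilon$ is invertible in $\Ft$.
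\end{enumerate}
Since $t\in\fN_{n-1}$, the valuation $w_{n-1}$ of $\T$ restricts on $\Ft$ to $\nu$ modulo the subgroup $\Delta_{n+m-1}$ of $\Gamma_F$. It is monotone on $\Ft$ for $\delta_m$: write $f=gu$ with $g\in F$ and $\nu u=0$, and use Lemma~\ref{lem:levels}(2) for $g$. As $w_{n-1}(\varphi_m)=0$, it is also monotone for $\delta$.
\end{rem}

\section{Linear operators}\label{sec:linear}

We prove a form of Hensel's lemma with two conclusions. In $\Ft$ the equation can be solved exactly. In a spherically complete normalized field it can be solved after changing its constant term by an element of a given subfield.

Let $F$ be a normalized field of height $\leq n$, and let $A=\sum_{i\leq r}a_i\delta^i\in F[\delta]$ be a non-zero operator. For $g\in F^\times$ we write $Ag$ for the operator $y\mapsto A(gy)$, so that
\begin{equation}\label{eq:twist}
g^{-1}Ag=\sum_ia_i(\delta+g^\dagger)^i.
\end{equation}
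Since $\delta\cO\subseteq\oo$, the value $v(Ag)$ depends only on $\gamma=vg$, and it is a strictly increasing function of $\gamma$. We denote it by $v_A(\gamma)$. If $vh=v_A(\gamma)$, then $h^{-1}Ag$ is congruent modulo $\oo[\delta]$ to a non-zero operator $D\in\R[\delta]$, which $\gamma$ determines up to a real factor. We say that $\gamma$ is \emph{exceptional} if the constant term of $D$ is zero.

\begin{lemma}\label{lem:vA}
The map $v_A:\Gamma_F\to\Gamma_F$ is bijective, and $v_A(\gamma)\equiv v(A)+\gamma$ modulo $\Delta_{n-1}$.
\end{lemma}
\begin{proof}
Let $vg\in\Delta_k$ with $k\geq0$. Then $g^\dagger$ and its derivatives lie in $\cO_{k-1}$. By \eqref{eq:twist}, $v(Ag)-v(A)-vg$ is at least some element of $\Delta_{k-1}$. The same argument applied to $Ag$ and $g^{-1}$ shows that it belongs to $\Delta_{k-1}$. The case $k=n$ is the stated congruence.

Now let $\beta\in\Gamma_F$. If $\beta-v(A)\in\Delta_k$ and $vg=\beta-v(A)$, then $\beta-v(Ag)\in\Delta_{k-1}$. After $n+1$ such steps we reach an operator $Ag$ of value $\beta$.
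\end{proof}

\begin{lemma}\label{lem:exceptional}
There are at most $r$ exceptional values.
\end{lemma}
\begin{proof}
For $\mu\in F$ write $\sum_ia_i(\delta+\mu)^i=\sum_ib_i\delta^i$. For $h\succeq1$, divide the polynomial $\sum_ib_ih^iZ^i$ by a coefficient of least value and take residues. We obtain a non-zero polynomial $p_{\mu,h}\in\R[Z]$ of degree $\leq r$, defined up to a real factor. By \eqref{eq:twist}, $vg$ is exceptional if and only if $p_{g^\dagger,1}(0)=0$. We use two rules.

(a) If $\eta/h-c\prec1$ with $c\in\R$, then $p_{\mu+\eta,h}(Z)=p_{\mu,h}(Z+c)$. Indeed $h^\dagger\prec h$, so $f\preceq h^j$ implies $\delta f\prec h^{j+1}$. By induction on $i$, the coefficient of $\delta^j$ in $(\delta+\eta)^i$ therefore differs from $\binom ij\eta^{i-j}$ by an element $\prec h^{i-j}$. Substituting in $\sum_ib_i(\delta+\eta)^i$ gives the rule.

(b) If $1\preceq h_1\prec h$, then $\deg p_{\mu,h_1}$ is at most the multiplicity of $0$ as a root of $p_{\mu,h}$. This is clear from the definition. In particular $\deg p_{\mu,h}$ does not decrease when $h$ grows.

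By (N2), elements with different values have logarithmic derivatives which differ by an element $\succeq1$. So it suffices to prove the following claim: if $h\succeq1$, $p_{\mu_i,1}(0)=0$ for $i=1,\dots,s$, and $1\preceq\mu_i-\mu_j\preceq h$ for $i\neq j$, then $s\leq\deg p_{\mu_1,h}$.

We use induction on $s$. The case $s=1$ follows from (b). If $s>1$, by (b) we may assume that $h\asymp\mu_i-\mu_j$ for some $i\neq j$. Group the $\mu_i$ according to the residue $c\in\R$ of $(\mu_i-\mu_1)/h$. There are at least two groups. Consider a group with $s_c$ elements, one of which is $\mu_i$. Then $0$ is a root of $p_{\mu_i,h}$ of multiplicity $\geq s_c$. If $h\asymp1$ this holds because $s_c=1$. If $h\succ1$ it follows from (b) and the inductive hypothesis, applied to the group with a suitable $h_1\prec h$. By (a), $c$ is a root of $p_{\mu_1,h}$ of multiplicity $\geq s_c$. Summing over $c$ proves the claim.
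\end{proof}

For the rest of the section we are in one of two situations.
\begin{itemize}
\item[(I)] $X=F$ is a spherically complete normalized field of height $\leq n$, $\nu=v$, and $K\subseteq F$ is a subfield containing $\R$ with $\Gamma_K=\Gamma_F$.
\item[(II)] $F=\T_n^m$ with $n\geq0$, and $X=\Ft$. The function $v_A$ is computed in the normalized field $(F,\delta_m)$.
\end{itemize}

\begin{lemma}\label{lem:hensel}
Let $A$ be a non-zero operator over $F$, let $\gamma\in\Gamma_F$, and let $B=\{y\in X:\nu y\geq\gamma\}$. Let $\Phi:B\to X$ satisfy $\nu\Phi(0)\geq v_A(\gamma)$ and
\[\nu\big(\Phi(y+z)-\Phi(y)-A(z)\big)>v_A(\nu z)\qquad(y,z\in B,\ z\neq0).\]
Then there is $y\in B$ such that $\Phi(y)\in K$ in situation \textup{(I)}, and $\Phi(y)=0$ in situation \textup{(II)}.
\end{lemma}
\begin{proof}
Since $\nu(A(z))\geq v_A(\nu z)$, we have $\nu(\Phi(y+z)-\Phi(y))\geq v_A(\nu z)$. For $y\in B$ define $\rho(y)\geq\gamma$ by $v_A(\rho(y))=\nu\Phi(y)$, with $\rho(y)=\infty$ if $\Phi(y)=0$. Put
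\[B_y=\{y_1\in X:\nu(y_1-y)\geq\rho(y)\}.\]
If $y_1\in B_y$, then $\rho(y_1)\geq\rho(y)$, and so $B_{y_1}\subseteq B_y$. By spherical completeness and Zorn's lemma, each of these balls contains a minimal one.

Let $B_y$ be minimal and suppose that $\Phi(y)\neq0$. Take $g,h\in F$ with $vg=\rho(y)$ and $vh=\nu\Phi(y)$, and let $D$ be the reduction of $h^{-1}Ag$. Write $-\Phi(y)/h=q+\varepsilon$ with $\nu\varepsilon>0$ and $q\in C$, where $C=\R$ in (I) and $C=\R[t]$ in (II). If $D(p)=q$ for some $p\in C$, then $\nu(gp)=\rho(y)$ and $\rho(y+gp)>\rho(y)$, contradicting minimality. In (II) the operator $D$ is a non-zero real polynomial in $d/dt$, so it is surjective on $\R[t]$. Hence $\Phi(y)=0$.

In (I) we conclude that either $\Phi(y)=0$ or $\rho(y)$ is exceptional. In the latter case choose $b\in K$ with $b\sim\Phi(y)$, and replace $\Phi$ by $\Phi-b$. This preserves the hypotheses and strictly increases $\rho(y)$. Now repeat the argument inside the new ball $B_y$. The exceptional values met in this way are strictly increasing, so the process stops by Lemma~\ref{lem:exceptional}.
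\end{proof}

\begin{cor}\label{cor:integral}
We have $\T_n^m\subseteq\delta(\T_n^{m+1})$ for $n\geq0$.
\end{cor}
\begin{proof}
Given $f\in\T_n^m$, apply the lemma in situation (II) to $A=\varphi_m\delta_m$ and $\Phi(y)=\delta y-f$.
\end{proof}

\begin{cor}\label{cor:hensel}
Let $w$ be the valuation $w_{n-1}$, of $F$ in \textup{(I)} and of $\T$ in \textup{(II)}. Let $Q\in X\{Y\}$ be a differential polynomial with respect to $\delta$ such that $w(Q)\geq0$ and $w(Q(0))>0$. Suppose that there is $A\in F[\delta]$ with $w(A)=0$ such that the linear part of $Q$ differs from $A$ by an operator of positive value. Then there is $y\in X$ with $w(y)\geq w(Q(0))$ such that $Q(y)\in K$ in \textup{(I)}, and $Q(y)=0$ in \textup{(II)}.
\end{cor}
\begin{proof}
We may assume $Q(0)\neq0$. In (II), rewriting $A$ in terms of $\delta_m$ does not change $w(A)$, because $w(\varphi_m)=0$ and $w$ is monotone. By Lemma~\ref{lem:vA}, $v_A$ induces the identity on the value group of $w$. Take $\gamma$ with $v_A(\gamma)=\nu Q(0)$. Then all $y,z\in B$ have $w$-value at least $w(Q(0))>0$. By Taylor expansion and monotonicity,
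\[w\big(Q(y+z)-Q(y)-A(z)\big)>w(z)\qquad(z\neq0).\]
So Lemma~\ref{lem:hensel} applies to $\Phi=Q$.
\end{proof}

\section{Immediate extensions}\label{sec:immediate}

Here we treat the case in which the value group does not grow. The main step is to lift an embedding of the residue field at the cost of one logarithm.

Fix $n,m\geq0$, and let $F=\T_n^m$. Let $L$ be a spherically complete normalized field of height $\leq n$. In both $L$ and $\T$ we write $w$ for $w_{n-1}$ and $\res$ for $\res_{n-1}$. Fix an embedding of ordered differential fields $\tau:\res L\to\T_{n-1}^m$.

Let $K\subseteq L$ be a normalized subfield with $\Gamma_K=\Gamma_L$. A normalized embedding $\sigma$ of $K$ is \emph{adapted} if $\sigma(K)\subseteq\Ft$ and $\res\sigma$ is the restriction of $\tau$. Using Lemma~\ref{lem:residue} we identify $w(a)$ with $w(\sigma a)$ for $a\in K$. We write $P^\sigma$ for the image of $P\in K\{Y\}$ under $\sigma$.

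The \emph{rank} of $P\notin K$ is the pair $(r,s)$, where $r$ is the order of $P$ and $s$ is its degree in $Y^{(r)}$. Ranks are ordered lexicographically, and the elements of $K^\times$ are given the lowest rank. Given $y\in L$ and $z\in\Ft$, we say that $P$ is \emph{matched} (at $y,z$) if for some $c\in K^\times$ the elements $P(y)/c$ and $P^\sigma(z)/\sigma c$ have $w$-value $0$ and
\[\tau\big(\res(P(y)/c)\big)=\res\big(P^\sigma(z)/\sigma c\big).\]

\begin{lemma}\label{lem:matched}
Let $\sigma$ be adapted, $y\in L$ and $z\in\Ft$. Suppose that one of the following holds:
\begin{enumerate}
\item every non-zero $P\in K\{Y\}$ is matched;
\item there is a non-zero $Q\in K\{Y\}$ with $Q(y)=0$ and $Q^\sigma(z)=0$ such that every non-zero polynomial of lower rank is matched.
\end{enumerate}
Then $\sigma$ extends to an adapted embedding of $K\langle y\rangle$.
\end{lemma}
\begin{proof}
A matched polynomial vanishes neither at $y$ nor at $z$. In case (1) it follows that $y\mapsto z$ defines an extension of $\sigma$ to an embedding of differential fields.

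In case (2) let $r$ be the order of $Q$. The elements $y,\dots,y^{(r-1)}$ are algebraically independent over $K$, and $Q$ gives the minimal polynomial of $y^{(r)}$ over the field they generate. The same holds for $z$ and $Q^\sigma$. Differentiating $Q(y)=0$ and $Q^\sigma(z)=0$ expresses $y^{(r+1)}$ and $z^{(r+1)}$ by corresponding rational functions, whose denominator $\partial Q/\partial Y^{(r)}$ is matched. So again $\sigma$ extends with $y\mapsto z$.

In both cases every non-zero element of $K\langle y\rangle$ is a quotient $P_1(y)/P_2(y)$ with $P_1,P_2$ matched. Since $\sigma$ and $\tau$ preserve signs, so does the extension, and it induces $\tau$ on residues. Finally $P_2^\sigma(z)=\sigma(c)f(1+\varepsilon)$ with $c\in K^\times$, $f\in F^\times$, $\varepsilon\in\Ft$ and $w(\varepsilon)>0$. This element is invertible in $\Ft$ by Remark~\ref{rem:Ft}(4).
\end{proof}

\begin{lemma}\label{lem:lifting}
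Every adapted embedding of $K$ extends to an adapted embedding of $L$.
\end{lemma}
\begin{proof}
By Zorn's lemma it suffices, assuming $K\neq L$, to extend an adapted $\sigma$ to some larger subfield.

\smallskip\noindent\emph{Case 1: $\res K\neq\res L$.} Choose $\eta\in\res L\setminus\res K$ and $y_0\in L$ with $\res y_0=\eta$, and put $z_0=\tau\eta$. Let $y\in L$ and $z\in\Ft$ have the same residues as $y_0$ and $z_0$. A polynomial $P$ with $w(P)=0$ is matched at $y,z$ as soon as its reduction does not vanish at $\eta$. If $\eta$ is differentially transcendental over $\res K$, then Lemma~\ref{lem:matched}(1) applies to $y_0,z_0$.

Otherwise take a non-zero polynomial over $\res K$ of least rank vanishing at $\eta$. Lift it to $Q\in K\{Y\}$ of the same rank, with $w(Q)=0$. Its partial derivative with respect to the highest derivative of $Y$ does not vanish at $\eta$. So the linear part of $Q(y_0+Y)$ has value $0$. Corollary~\ref{cor:hensel} in situation (I) gives $y\in L$ with $\res y=\eta$ and $b=Q(y)\in K$. Note that $w(b)>0$.

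The linear part of $(Q-b)^\sigma(z_0+Y)$ has a non-zero reduction, with coefficients in $\tau(\res L)\subseteq F$. Corollary~\ref{cor:hensel} in situation (II) gives a zero $z\in\Ft$ of $(Q-b)^\sigma$ with residue $z_0$. Now Lemma~\ref{lem:matched}(2) applies to $y$, $z$ and $Q-b$.

\smallskip\noindent\emph{Case 2: $\res K=\res L$.} Choose $y_0\in L\setminus K$, and put $\gamma_a=w(y_0-a)$ for $a\in K$. Since $K$ and $L$ have the same values and the same residues, there is no largest $\gamma_a$. Call $y\in L$ a \emph{limit} if $w(y-a)\geq\gamma_a$ for all $a\in K$. Call $z\in\Ft$ a \emph{limit} if $w(z-\sigma a)\geq\gamma_a$ for all $a\in K$. Then $y_0$ is a limit, and no element of $K$ is a limit.

There is also a limit $z_0\in\Ft$. Indeed, choose $g_a\in K$ with $g_a\asymp y_0-a$. The balls $\{z:\nu(z-\sigma a)\geq\nu(\sigma g_a)\}$ form a chain, and we take $z_0$ in their intersection.

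For $P\in K\{Y\}$ let $P_{a,i}$ be the homogeneous part of degree $i$ of $P(a+Y)$. We say that $P$ is \emph{stable at $a$} if
\[w(P(a))<w(P_{a,i})+i\gamma_a\qquad\text{for all }i\geq1,\]
and \emph{stable} if this holds for some $a$. Taylor expansion and monotonicity give two consequences of stability at $a$. First, $P$ is stable at every $a_1$ with $\gamma_{a_1}\geq\gamma_a$, and $w(P(a_1))=w(P(a))$. Second, if $y\in L$ and $z\in\Ft$ are limits, then $P(y)/P(a)$ and $P^\sigma(z)/\sigma(P(a))$ have residue $1$, so $P$ is matched at $y,z$. If all non-zero polynomials are stable, we conclude by Lemma~\ref{lem:matched}(1).

Otherwise choose a non-zero unstable $Q$ of least rank and, subject to this, of least total degree. The non-zero partial derivatives $Q_j=\partial Q/\partial Y^{(j)}$ are stable. Choose $a_0$ at which all of them are stable, and from now on consider only those $a$ with $\gamma_a\geq\gamma_{a_0}$. The value
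\[\beta=w(Q_{a,1})=\min_jw(Q_j(a))\]
does not depend on $a$. For $i\geq2$, each non-zero coefficient of $Q_{a,i}$ is a rational multiple of a coefficient of some $(Q_j)_{a,i-1}$. Hence
\begin{equation}\label{eq:linear}
w(Q_{a,i})+i\gamma_a>\beta+\gamma_a\qquad(i\geq2).
\end{equation}
Since $Q$ is unstable, it follows that $w(Q(a))\geq\beta+\gamma_a$. Expanding at $a$, we obtain for all limits $y\in L$ and $z\in\Ft$, and all $a$,
\begin{equation}\label{eq:small}
w(Q(y))\geq\beta+\gamma_a,\qquad w(Q^\sigma(z))\geq\beta+\gamma_a.
\end{equation}

Take $g,h\in K$ with $w(g)=\gamma_{a_0}$ and $w(h)=\beta+\gamma_{a_0}$. By \eqref{eq:linear} and Lemma~\ref{lem:vA}, the polynomial $Q(a_0+gY)/h$ has value $0$, its linear part $A\in K[\delta]$ has value $0$, and its parts of higher degree have positive value. Since $w((y_0-a_0)/g)\geq0$, the polynomial $Q(y_0+gY)/h$ has value $0$ and its linear part has the same reduction as $A$. Its constant term has positive value by \eqref{eq:small}.

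Corollary~\ref{cor:hensel} in situation (I) now gives $y=y_0+gu\in L$ with $b=Q(y)\in K$ and
\[w(y-y_0)\geq w(Q(y_0))-\beta\geq\gamma_a\qquad\text{for all }a.\]
So $y$ is a limit, and $w(b)\geq\beta+\gamma_a$ for all $a$ by \eqref{eq:small}.

The same reasoning applies to $(Q-b)^\sigma(z_0+\sigma(g)Y)/\sigma h$. The reduction of its linear part is the image under $\tau$ of the reduction of $A$, and thus has coefficients in $F$. Corollary~\ref{cor:hensel} in situation (II) gives a limit $z\in\Ft$ with $(Q-b)^\sigma(z)=0$. All non-zero polynomials of lower rank than $Q$ are stable, so Lemma~\ref{lem:matched}(2) applies to $y$, $z$ and $Q-b$.
\end{proof}

\begin{prop}\label{prop:immediate}
Let $K\subseteq L$ be normalized fields of height $\leq n$ with $\Gamma_K=\Gamma_L$. Every bounded normalized embedding $\sigma:K\to\T_n$ extends to a bounded normalized embedding $L\to\T_n$.
\end{prop}
\begin{proof}
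We use induction on $n\geq0$. By Lemma~\ref{lem:extensions}(1) we may assume that $L$ is spherically complete. If $n=0$, then $\res_{-1}L=\R$, and we let $\tau$ be the identity. If $n>0$, then $\res_{n-1}K\subseteq\res_{n-1}L$ are normalized fields of height $\leq n-1$ with the same value group. By Lemma~\ref{lem:residue} and the inductive hypothesis, $\res_{n-1}\sigma$ extends to a bounded normalized embedding $\tau:\res_{n-1}L\to\T_{n-1}$.

Choose $m$ such that $\sigma(K)\subseteq\T_n^m$ and the image of $\tau$ lies in $\T_{n-1}^m$. Then $\sigma$ is adapted. By Lemma~\ref{lem:lifting} it extends to an embedding of $L$ in $\Ft\subseteq\T_n^{m+1}$.
\end{proof}

\section{Enlarging the value group}\label{sec:value}

We now remove the hypothesis $\Gamma_K=\Gamma_L$. The generic units mentioned in the introduction come from a classical argument on lacunary series. ``Differentially independent'' means differentially algebraically independent.

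\begin{lemma}\label{lem:lacunary}
The field $\R\Lhp t^{-1}\Rhp$ of Laurent series, with the derivation $t\,d/dt$, contains $2^{\aleph_0}$ elements $\sim1$ which are differentially independent over $\R(t)$.
\end{lemma}
\begin{proof}
Put $s=1/t$ and use the opposite derivation $\theta=s\,d/ds$. Take $2^{\aleph_0}$ infinite sets $S$ of positive integers with pairwise finite intersections, and let $u_S=1+\sum_{n\in S}s^{n!}$.

Suppose that $P(u)=0$, where $u=(u_{S_1},\dots,u_{S_k})$ with distinct $S_j$, and $P\in\R[s]\{U_1,\dots,U_k\}$ is non-zero of least total degree. By minimality some first partial derivative of $P$ does not vanish at $u$. So we may assume that the operator
\[A=\sum_i\frac{\partial P}{\partial U_1^{(i)}}(u)\,\theta^i\]
is non-zero. If $e$ is the least order in $s$ of its coefficients, then $A(s^N)$ has order $N+e$ for all large $N$.

Take a large $n\in S_1$ which lies in no other $S_j$. Let $p$ be the tuple obtained from $u$ by deleting all the terms of degree $\geq n!$. Then $P(p)=-A(s^{n!})+O(s^{2\cdot n!})$ has order exactly $n!+e$. But $P(p)$ is a polynomial in $s$ whose degree is at most a fixed multiple of $(n-1)!$. This is a contradiction.
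\end{proof}

\begin{prop}\label{prop:normalized}
Let $K\subseteq L$ be normalized fields of finite height. Every bounded normalized embedding $\sigma$ of $K$ extends to a bounded normalized embedding of $L$.
\end{prop}
\begin{proof}
\emph{Step 1: adding a logarithm.} Form $L(t)$ as in Lemma~\ref{lem:extensions}(2). By Lemma~\ref{lem:logexp}(1), $\sigma$ extends to $K(t)$ with $t\mapsto\log\x$. Now normalize $L(t)$ at $t$. Let $L_1$ be its real closure, and let $K_0$ be the real closure of $K(t)$ in $L_1$. Let $M$ be a spherically complete normalized extension of $L_1$ with the same value group. Then $M$ is real closed and has finite height. From now on $\Delta_k$ and $\cO_k$ refer to $M$. We have $\Delta_0=\Q\,vt\subseteq\Gamma_{K_0}$.

Extend $\sigma$ to $K_0$ and put $\sigma_0(f)=\sigma(f)\circ e^\x$. By the chain rule and Remark~\ref{rem:bounded}, $\sigma_0$ is a bounded normalized embedding of $K_0$. It suffices to extend $\sigma_0$ to a bounded normalized embedding of $M$, since we can then compose with $\log\x$ and restrict to $L$.

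\smallskip\noindent\emph{Step 2: generic units.} The field $\res_0M$ has value group $\Q\,vt$, and it is complete because $M$ is spherically complete. Its derivation does not decrease values, and hence is continuous. So it contains the completion $\R\Lhp t^{-1}\Rhp$ of $\R(t)$, with the derivation $t\,d/dt$. The field $\res_0L_1$ is algebraic over $\R(t)$.

By Lemma~\ref{lem:lacunary} there are elements $u_i\sim1$ of $M$, indexed by a set $I$ of cardinality $2^{\aleph_0}$, whose images under $\res_0$ are differentially independent over $\res_0L_1$. Thus $w_0(P(u))=w_0(P)$ for every differential polynomial $P$ over $L_1$ in variables indexed by $I$. The same equality then holds for each $w_k$ with $k\geq0$. Consequently, for $k\geq0$:
\begin{itemize}
\item[($*$)] the elements $\res_ku_i$ are differentially independent over $\res_kL_1$, and for $I'\subseteq I$ we have
\[\res_k\big(L_1\langle u_i:i\in I'\rangle\big)=(\res_kL_1)\langle\res_ku_i:i\in I'\rangle.\]
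\end{itemize}
Partition $I$ into sets $I_1,I_2,\dots$ of cardinality $2^{\aleph_0}$.

\smallskip\noindent\emph{Step 3: one level at a time.} We construct real closed differential subfields $K_0\subseteq K_1\subseteq\cdots$ of $M$, and bounded normalized embeddings $\sigma_k$ of $K_k$, each extending the previous one. We require that $\Delta_k\subseteq\Gamma_{K_k}$, and that $K_k$ be contained in the real closure of
\[E_k=L_1\langle u_i:i\in I_1\cup\dots\cup I_k\rangle.\]
This holds for $k=0$. Suppose that $K_k$ and $\sigma_k$ are given.

The fields $\res_kK_k\subseteq\res_kM$ have height $\leq k$ and the same value group $\Delta_k$. By Proposition~\ref{prop:immediate}, $\res_k\sigma_k$ extends to a bounded normalized embedding $\tau:\res_kM\to\T_k$. In particular $\res_kM$ has cardinality at most $2^{\aleph_0}$. The map $vg\mapsto g^\dagger+\oo$ is an injection of $\Delta_{k+1}$ into $\cO_k/\oo$, which is a quotient of $\res_kM$. So $\Delta_{k+1}$ also has cardinality at most $2^{\aleph_0}$.

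We can therefore choose $J\subseteq I_{k+1}$ and positive elements $g_i\in L_1$, for $i\in J$, whose values form a $\Q$-basis of $\Delta_{k+1}$ modulo $\Delta_{k+1}\cap\Gamma_{K_k}$. Put
\[z_i=g_iu_i,\qquad a_i=z_i^\dagger=g_i^\dagger+u_i^\dagger\in\cO_k\qquad(i\in J).\]
By ($*$) the elements $\res_ku_i$ with $i\in J$ are differentially independent over $\res_kE_k$. Each $\res_ku_i$ is differentially algebraic over $(\res_kE_k)\langle\res_ka_i\rangle$, and $\res_ka_i$ belongs to $(\res_kE_k)\langle\res_ku_i\rangle$. Comparing differential transcendence degrees for finite subsets of $J$, we see that the $\res_ka_i$ are differentially independent over $\res_kE_k$. Hence they are differentially independent over $\res_kK_k$, which is contained in an algebraic extension of $\res_kE_k$.

Put $a_i^*=\tau(\res_ka_i)\in\T_k$. Let $P$ be a differential polynomial over $K_k$ in variables indexed by $J$, with $w_k(P)=0$. Then $P(a)$ has non-zero residue, and $\tau$ maps this residue to the residue of $P^{\sigma_k}(a^*)$. So $a_i\mapsto a_i^*$ extends $\sigma_k$ to a normalized embedding of $K'=K_k\langle a_i:i\in J\rangle$. Moreover every non-zero element of $K'$ is the product of an element of $K_k$ and an element with value in $\Delta_k$. Since $\Delta_k\subseteq\Gamma_{K_k}$, we get $\Gamma_{K'}=\Gamma_{K_k}$.

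The $a_i^*$ lie in a single stratum $\T_k^m$. By Corollary~\ref{cor:integral} there are $h_i\in\T_k^{m+1}$ with $\delta h_i=a_i^*$. Put $z_i^*=\exp h_i\in\T_{k+1}^{m+1}$. Let $L^*$ be a stratum, closed under $\delta$, which contains $\T_{k+1}^{m+1}$ and $\sigma_k(K_k)$. The embedding of $K'$ takes values in $L^*$, and so does its extension to the real closure of $K'$.

The values $vz_i=vg_i$ are linearly independent over $\Q$ modulo $\Gamma_{K'}$. So we can well order $J$ and apply Lemma~\ref{lem:logexp}(2) to the $z_i$ one after the other. We obtain an embedding $\sigma_{k+1}$, with $z_i\mapsto z_i^*$ and with values in $L^*$, of the real closure $K_{k+1}$ of $K'(z_i:i\in J)$. This field has the required properties.

\smallskip\noindent\emph{Step 4: conclusion.} If $M$ has height $\leq k$, then $\Gamma_{K_k}=\Gamma_M$. Choose $n\geq k$ with $\sigma_k(K_k)\subseteq\T_n$, and apply Proposition~\ref{prop:immediate} to $K_k\subseteq M$.
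\end{proof}

\section{The extension theorem}

From now on $\T$ carries its usual derivation $d/d\x$, and embeddings are embeddings of ordered differential fields. By Remark~\ref{rem:stratum}, the strata $\T_n^m$ with $n\geq0$ are $H$-subfields of finite height. It remains to arrange a common base for $K$ and $L$.

\begin{thm}\label{thm:main}
Let $K\subseteq L$ be $H$-fields, where $L$ has small derivation and finite height. Every bounded embedding $\sigma:K\to\T$ extends to a bounded embedding $L\to\T$.
\end{thm}
\begin{proof}
Suppose first that $K=\R$. We may assume $L\neq\R$, so $L$ has a base $\ell$ by Lemma~\ref{lem:base}. We have $\ell^\dagger\preceq1$: otherwise $\varepsilon=1/\ell^\dagger$ is infinitesimal and $\varepsilon'=\varepsilon\varepsilon^\dagger\succeq\varepsilon\ell^\dagger=1$.

Normalize $L$ at $\ell$, and apply Proposition~\ref{prop:normalized} to the embedding of $\R(\ell)$ given by $\ell\mapsto\x$. We obtain a bounded embedding of ordered fields $\rho:L\to\T$ which, in terms of the original derivation, satisfies
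\[\rho(f')=\psi\,\rho(f)',\qquad\text{where }\psi=\x\rho(\ell^\dagger)>0.\]
By Corollary~\ref{cor:integral} there is $g\in\T$ with $g'=1/\psi$. Since $g'\succeq1/\x$ and $g'>0$, we have $g>\R$ by Fact~\ref{fact:H}(1). By the chain rule and Remark~\ref{rem:bounded}, $f\mapsto\rho(f)\circ g^{\inv}$ is a bounded embedding of $L$.

Now suppose that $K\neq\R$. By the first case we may identify $L$ with a bounded subfield of $\T$, and after enlarging it we may assume $L=\T_n^m$ with $n\geq0$. Put $L^+=\T_n^{m+1}$. Let $y_0$ be a base of $K$, and define $y_{j+1}=\log y_j$.

Suppose that $y_j\in L^+$ and $\lm y_j\in\fN_n^m$. Then $\log(y_j/\lm y_j)$ is a finite element of $L^+$, and $\log\lm y_j$ is a non-zero element of $\R\,\x_{-m-1}+(\T_{n-1}^m)^\uparrow$. So $y_{j+1}\in L^+$, and $\lm y_{j+1}$ either lies in $\fN_n^m$ or equals $\x_{-m-1}$. The first alternative cannot hold for all $j$, because the $y_j$ form logarithmic chains and $L^+$ has finite height. Hence there is $j$ such that $y_1,\dots,y_j\in L^+$ and $y_j\asymp\x_{-m-1}$. This $y_j$ is a base of $L^+$.

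By Lemma~\ref{lem:logexp}(1), $\sigma$ extends to a bounded embedding of $K^+=K(y_1,\dots,y_j)$ with $\sigma(y_i)=\log_i\sigma(y_0)$. Normalize $K^+$ and $L^+$ at $y_j$, and put $g=\sigma(y_j)$. Then $f\mapsto\sigma(f)\circ g^{\inv}$ is a bounded normalized embedding of $K^+$. By Proposition~\ref{prop:normalized} it extends to a bounded normalized embedding $\rho$ of $L^+$. The map $f\mapsto\rho(f)\circ g$ is bounded and extends $\sigma$. It commutes with the original derivations by the chain rule, since it sends $y_j^\dagger$ to $g^\dagger$.
\end{proof}

\section{Universality and homogeneity}

\begin{thm}\label{thm:universal}
An $H$-field embeds in $\T$ if and only if it has small derivation and is the union of an increasing sequence of $H$-subfields of finite height. An $H$-field which is finitely generated as a differential field over $\R$ embeds in $\T$ if and only if it has small derivation and finite height.
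\end{thm}
\begin{proof}
An $H$-subfield of $\T$ is the union of its intersections with the fields $\T_n^n$. Conversely, starting from $\R$, Theorem~\ref{thm:main} extends a bounded embedding from each term of the sequence to the next. A finitely generated field coincides with some term of any such sequence.
\end{proof}

Two infinite germs are \emph{comparable} if each is dominated by a power of the other. A Hardy field has \emph{finite rank} if it has finitely many comparability classes \cite{Ros83}.

We shall use the following result from \cite[Theorem A]{ADHaut}. Let $c\in\R$, and let $\alpha:\T\to\R$ be an additive map which vanishes on $\cO$. Then there is an automorphism $\rho$ of $\T$ with $\rho(\x)=\x+c$ and $\rho(e^f)=e^{\alpha(f)+\rho(f)}$ for all $f\in\T$.

\begin{cor}\label{cor:hardy}
Let $H\supseteq\R$ be a Hardy field.
\begin{enumerate}
\item If $H$ has finite rank, or if there is $k$ such that $\log_kx\preceq f\preceq\exp_kx$ for all $f\succ1$ in $H$, then $H$ embeds in $\T$.
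\item If $H$ embeds in $\T$, then it has an embedding $\sigma$ such that $\sigma(e^f)=e^{\sigma(f)}$ whenever $f,e^f\in H$, and such that $\sigma(x)=\x$ if $x\in H$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) $H$ is an $H$-field with small derivation. In a logarithmic chain we have $f_{i+1}\preceq\log|f_i|$, by l'H\^opital's rule. So the comparability classes of the $f_i$ are distinct, and under the second hypothesis the length of the chain is at most $2k$. In both cases $H$ has finite height.

(2) Let $\sigma$ be any embedding, and let $G=\{f\in H:e^f\in H\}$. For $f\in G$, the positive elements $\sigma(e^f)$ and $e^{\sigma(f)}$ have the same logarithmic derivative. Hence $\sigma(e^f)=e^{\sigma(f)+\kappa(f)}$ for an additive map $\kappa:G\to\R$. If $f\preceq1$, then $\sigma(e^f)\sim e^{\sigma(f)}$, so $\kappa(f)=0$. Since $\R$ is divisible, there is an additive map $\alpha:\T\to\R$ which vanishes on $\cO$ and satisfies $\alpha(\sigma f)=-\kappa(f)$ for $f\in G$. Let $c$ be the real number $\x-\sigma(x)$ if $x\in H$, and $0$ otherwise. With $\rho$ as above, $\rho\sigma$ is the required embedding.
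\end{proof}

\begin{thm}\label{thm:homogeneous}
Every isomorphism between bounded $H$-subfields of $\T$ extends to a bi-bounded automorphism of $\T$. In particular, for $a,b\in\T^k$ the following are equivalent:
\begin{enumerate}
\item $P(a)$ and $P(b)$ have the same sign for all $P\in\R\{Y_1,\dots,Y_k\}$;
\item $a$ and $b$ have the same type over $\R$ in the differential field $\T$;
\item some automorphism of the differential field $\T$ maps $a$ to $b$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main}, an isomorphism between bounded $H$-subfields extends to one whose domain contains any given $\T_n^n$. Applying this to the inverse, it also extends to one whose image contains $\T_n^n$. Do both for $n=0,1,2,\dots$ and take the union. The result is an automorphism, and both it and its inverse map each $\T_n^n$ to a bounded set.

Condition (1) says that $a\mapsto b$ defines an isomorphism between $\R\langle a\rangle$ and $\R\langle b\rangle$, which are bounded. So (1) implies (3). The other implications hold because the order of $\T$ is definable and automorphisms fix the constant field $\R$ pointwise.
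\end{proof}

The same argument shows that $\T$ is a limit, in the sense of Fra\"iss\'e, of the $H$-fields with small derivation and finite height. This gives a description of $\T$ which does not mention series.

\begin{thm}\label{thm:unique}
Up to isomorphism, $\T$ is the only $H$-field with small derivation which is the union of an increasing sequence $(K_j)_{j\in\N}$ of $H$-subfields of finite height with the following property. Whenever $E\subseteq E'$ are $H$-fields with small derivation and finite height, every embedding of $E$ in some $K_j$ extends to an embedding of $E'$ in some $K_{j'}$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main}, $\T$ has this property with $K_j=\T_j^j$. Given two such fields, start from the identity of $\R$ and go back and forth as in the previous proof.
\end{proof}

A map is \emph{strongly additive} if it preserves summability and infinite sums. The strongly additive automorphisms of $\T$ form a group \cite{ADHaut}.

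\begin{cor}\label{cor:wild}
The strongly additive automorphisms form a subgroup of index $2^{2^{\aleph_0}}$ of the automorphism group of the differential field $\T$.
\end{cor}
\begin{proof}
Let $(u_i)_{i\in I}$ be the family in $\R\Lhp\x^{-1}\Rhp$ given by Lemma~\ref{lem:lacunary}. For $J\subseteq I$, put $u_i^J=u_i+e^{-\x}$ if $i\in J$, and $u_i^J=u_i$ otherwise. Let $P$ be a non-zero differential polynomial over $\R(\x)$. Then $P(u)$ is a non-zero Laurent series, while $P(u^J)-P(u)$ is smaller than every power of $\x$. So $P(u^J)\sim P(u)$, and $u_i\mapsto u_i^J$ defines an isomorphism over $\R(\x)$ between bounded $H$-subfields. Extend it to an automorphism $\sigma_J$.

If $\sigma_J^{-1}\sigma_{J'}$ is strongly additive, then it fixes every Laurent series in $\x^{-1}$, since it fixes $\x$. Hence $J=J'$. So there are at least $2^{2^{\aleph_0}}$ cosets, and there cannot be more by Fact~\ref{fact:T}(5).
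\end{proof}

We end with two examples which show the limits of Theorem~\ref{thm:main}.

\begin{example}[New logarithms are needed]\label{ex:log}
Let $u$ be one of the series $u_i$ above. Let $\sigma$ be the embedding of $K=\R(\x)\langle u\rangle$ which fixes $\x$ and sends $u$ to $u+e^{-\x}$. Both $K$ and $\sigma(K)$ lie in $\T_1^0$. There is $y\in\R\Lhp\x^{-1}\Rhp$ with $y'+y=u/\x$. Any extension of $\sigma$ to $K(y)$ sends $y$ to $y+e^{-\x}(\log\x+c)$ for some $c\in\R$. This element lies in no $\T_n^0$.
\end{example}

\begin{example}[Boundedness is needed]
Let $u_0,u_1,\dots$ be distinct series from the same family, and let $K=\R(\x,e^{\x^2})\langle u_0,u_1,\dots\rangle\subseteq\T_1^0$. Every non-zero element of the differential ring generated by $\R(\x)$, $e^{\x^2}$ and the $u_k$ is asymptotic to its term $P(u)e^{j\x^2}$ with the largest $j$. As in Corollary~\ref{cor:wild}, it follows that there is an embedding $\sigma:K\to\T$ which fixes $\x$ and $e^{\x^2}$ and satisfies
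\[\sigma(u_k)=u_k+e^{-\x}/\x_{-k}\qquad(k\in\N).\]
Suppose that $\sigma$ extends to $\T_1^0$, and let $f=\sum_ku_ke^{-k\x^2}$. For each $N$ we have
\[\sigma(f)-\sum_{k\leq N}\sigma(u_k)e^{-k\x^2}\preceq e^{-(N+1)\x^2}.\]
So the support of $\sigma(f)$ contains all the monomials $e^{-\x-k\x^2}/\x_{-k}$, which is impossible for a transseries. Thus an isomorphism between countably generated $H$-subfields of $\T$ need not extend to an automorphism, even if they have finite height.
\end{example}

\end{document}
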